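\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{Conformal metrics on $\mathbb{R}^{2m}$ with constant non-positive $Q$-curvature: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem*{open}{Open Question}
\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Martinazzi's theorems on conformal metrics of finite volume and constant $Q$-curvature $Q\le 0$ on $\R{2m}$. For $Q<0$ and $m\geq 2$, existence follows from one application of the contraction principle. The behavior at infinity follows from the mean value inequality, because the logarithmic potential of a solution is subharmonic. The same contraction produces, for $m\geq 3$, solutions which are unbounded from above.
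\end{abstract}

\section{Introduction and statement of the main theorems}

Let $m\geq 1$ be an integer, $n:=2m$ and $Q\in\R{}$. The metric $g_u:=e^{2u}g_{\R{n}}$ has constant $Q$-curvature $Q$ and finite volume when
\begin{equation}\label{eq0}
(-\Delta)^m u=Qe^{nu}\quad\textrm{on }\R{n}
\end{equation}
and
\begin{equation}\label{area}
\alpha:=\frac{1}{|S^{n}|}\int_{\R{n}}e^{nu}dx<+\infty.
\end{equation}
By a solution we mean a smooth one; weak solutions are automatically smooth \cite[Corollary 8]{mar1}. The case $Q\leq 0$ was studied by L.~Martinazzi \cite{mar2}, and the purpose of this note is to simplify the proofs of his three theorems. The first one decides when solutions with $Q<0$ exist.

\begin{trm}\label{exist}
Let $Q<0$. Problem \eqref{eq0}--\eqref{area} has no solution if $m=1$. If $m\geq2$, it has infinitely many radially symmetric solutions, with pairwise different volumes.
\end{trm}

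The second one describes all solutions at infinity. Adding a constant to $u$, we may take $Q=-(2m-1)!$. Recall that $(-\Delta)^m\log|x|=-\gamma_m\delta_0$, where $\gamma_m:=\frac12(2m-1)!\,|S^n|$, and set
\begin{equation}\label{eqv}
v(x):=\int_{\R{n}}\log\frac{|x-y|}{|y|}\,f(y)\,dy,\qquad f:=\frac{(2m-1)!}{\gamma_m}\,e^{nu}.
\end{equation}
Thus $\int_{\R{n}}f\,dy=2\alpha$ and $(-\Delta)^mv=(-\Delta)^mu$.

\begin{trm}\label{clas}
Let $u$ solve \eqref{eq0}--\eqref{area} with $Q=-(2m-1)!$. Then $u=v+p$, where $p$ is a polynomial of degree $2j$ for some $1\leq j\leq m-1$, and $\Delta^jp$ is a constant $a<0$. We have
\begin{equation}\label{vlog}
v(x)=2\alpha\log|x|+o(\log|x|)\quad\textrm{as }|x|\to\infty.
\end{equation}
There is a closed set $Z\subset S^{n-1}$ of Hausdorff dimension at most $n-2$ such that
\begin{equation}\label{deltav}
\lim_{t\to+\infty}\Delta^\ell v(t\xi)=0\quad(1\leq\ell\leq m-1),\qquad \lim_{t\to+\infty}\Delta^ju(t\xi)=a,
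\end{equation}
uniformly for $\xi$ in any compact set $K\subset S^{n-1}\setminus Z$. For $m=2$ one has $Z=\emptyset$ and $\sup_{\R{n}}u<+\infty$. For every $m\geq 2$ the scalar curvature of $g_u$ satisfies
\begin{equation}\label{Rg}
\liminf_{|x|\to\infty}R_{g_u}(x)=-\infty.
\end{equation}
\end{trm}

In \cite{mar2} the expansion \eqref{vlog} is obtained only in directions outside $Z$. Its validity in all directions is due to T.~K\"onig and Y.~Wang \cite{KW}. The third theorem concerns $Q=0$.

\begin{trm}\label{zero}
Let $u$ solve \eqref{eq0}--\eqref{area} with $Q=0$. Then $u$ is a polynomial, bounded from above, of degree $2j$ for some $1\leq j\leq m-1$, and $\Delta^ju$ is a negative constant. Hence no solution exists for $m=1$. For $m=2$, a function is a solution if and only if it is a quadratic polynomial tending to $-\infty$ at infinity.
\end{trm}

The existence proof in \cite{mar2} follows A.~Chang and W.~Chen \cite{CC}. It solves a radial initial value problem, distinguishes even and odd $m$, and builds two barriers in each case. A.~Hyder and L.~Martinazzi \cite{HM}, extending work of J.~Wei and D.~Ye \cite{WY}, look instead for a perturbation of a given polynomial. They use the Leray--Schauder theorem, with a priori bounds coming from blow-up analysis and a Pohozaev identity, while \cite{KW} uses a variational argument. These two works obtain more than Theorem \ref{exist}, since they prescribe the volume. We borrow the ansatz of \cite{WY,HM} and observe that for small volume the problem is a contraction, so that no a priori bound is needed.

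The decomposition $u=v+p$ originates in the work of C.-S.~Lin \cite{lin} and Martinazzi \cite{mar1} on $Q>0$. The proofs for $Q<0$ in \cite{mar2,KW} rest on a pointwise lower bound for $v$, obtained by Lin's splitting of $\R{n}$ into three regions. This bound contains a singular integral which then has to be controlled. To reach \eqref{vlog}, \cite{KW} adds an exponential integral estimate, a theorem of Gorin on real polynomials, and Campanato-type estimates from \cite{HMM}. We replace all of this by the inequality $\Delta v\geq 0$, used twice:
\begin{itemize}
\item On large balls it shows that $v$ has non-negative mean. The trivial upper bound for $v$ then forces $p$ to be a non-constant polynomial with non-positive leading part (Lemma \ref{pol}).
\item On small balls it gives a pointwise upper bound for $u$ (Lemma \ref{upper}). This yields \eqref{vlog} by dominated convergence, and it also disposes of the case $m=2$.
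\end{itemize}

The other ingredients are known, and we prove them where they are used. Lemma \ref{liou} is a variant of the Liouville theorem of \cite{mar1}; compare also \cite{hyd} for the Fourier argument and \cite{li} for the sign of the leading part. Integrating $e^{nu}$ over balls of polynomially small radius is a device used in \cite{mar1,KW,li} to bound $p$, whereas here it bounds $u$. Proposition \ref{m1}, the choice of $Z$ for $j\geq 2$ and the estimate of its dimension follow \cite{mar2}.

Theorems \ref{exist}, \ref{clas} and \ref{zero} are proved in Sections 2, 3 and 4 respectively, and Section 5 returns to the questions asked in \cite{mar2}. We write $C$ for positive constants whose value may vary, and $h^\pm:=\max\{\pm h,0\}$.

\section{Proof of Theorem \ref{exist}}

By Jensen's inequality, for every ball $B\subset\R{n}$,
\begin{equation}\label{jensen}
\frac{1}{|B|}\int_Bu\,dx\leq\frac1n\log\bigg(\frac1{|B|}\int_Be^{nu}dx\bigg).
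\end{equation}
In particular, under \eqref{area} the mean of $u$ over $B_R$ tends to $-\infty$ as $R\to\infty$.

\begin{prop}\label{m1}
If $m=1$ and $Q<0$, then \eqref{eq0}--\eqref{area} has no solution.
\end{prop}

\begin{proof}
A solution would be subharmonic, so its means over the balls $B_R$ would be at least $u(0)$.
\end{proof}

\begin{prop}\label{m2}
If $m\geq2$ and $Q<0$, then \eqref{eq0}--\eqref{area} has radial solutions of arbitrarily small volume.
\end{prop}

\begin{proof}
Set
$$P(x):=-|x|^2,\qquad \rho(x):=1+|x|,\qquad F:=n\rho\, e^{n(P+\rho)}.$$
Since $m\geq2$, we have $\Delta^mP=0$. The function $F$ is bounded and decays rapidly, and $\big|\log|x-y|\big|\leq\log^+\frac1{|x-y|}+|x|+|y|$. Hence there is $M>0$ such that
\begin{equation}\label{M}
\int_{\R{n}}\big|\log|x-y|\big|\,F(y)\,dy\leq M\rho(x)\quad\textrm{for all }x\in\R{n}.
\end{equation}
The set $X:=\{w\in C^0(\R{n}):|w|\leq\rho\}$ is complete for the distance $d(w_1,w_2):=\sup|w_1-w_2|/\rho$. For $w,w_1,w_2\in X$ we have
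$$e^{n(P+w)}\leq F,\qquad \big|e^{n(P+w_1)}-e^{n(P+w_2)}\big|\leq d(w_1,w_2)\,F.$$
Therefore, by \eqref{M}, for $0<\ve\leq\frac1{2M}$ the formula
$$Tw(x):=\ve\int_{\R{n}}\log|x-y|\,e^{n(P(y)+w(y))}dy$$
defines a map $T:X\to X$ with Lipschitz constant at most $\frac12$. Let $w$ be its unique fixed point. It is radial because $T$ commutes with rotations. It satisfies $(-\Delta)^mw=-\ve\gamma_me^{n(P+w)}$ in the sense of distributions, so it is smooth by elliptic regularity. Then
$$u:=P+w+\frac1n\log\frac{\ve\gamma_m}{|Q|}$$
solves \eqref{eq0}, and $0<\int_{\R{n}}e^{nu}dx\leq\ve\gamma_m|Q|^{-1}\|F\|_{L^1}$.
\end{proof}

The two propositions prove Theorem \ref{exist}. Notice that if $Q=-(2m-1)!$, the solution just constructed has $v=w-w(0)$, so $p-P$ is constant. The proof works equally well for $P=-|x|^{2j}$, $1\leq j\leq m-1$. Hence every degree allowed by Theorem \ref{clas} occurs.

\section{Proof of Theorem \ref{clas}}

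By Proposition \ref{m1} we have $m\geq 2$. The triangle inequality gives
\begin{equation}\label{kernel}
-\log(1+|x|)-\log^+\frac1{|x-y|}\leq\log\frac{|x-y|}{|y|}\leq\log(1+|x|)+\log^+\frac1{|y|}.
\end{equation}
Since $f$ is integrable and locally bounded, we may differentiate \eqref{eqv} up to $n-1$ times under the integral sign. As $\Delta\log|x|=(n-2)|x|^{-2}$, we obtain
\begin{equation}\label{three}
\Delta v\geq0,\qquad v(0)=0,\qquad v(x)\leq C\log(2+|x|),
\end{equation}
where the last inequality comes from \eqref{kernel}. The function $p:=u-v$ satisfies $\Delta^mp=0$, so the following Liouville theorem is relevant.

\begin{lemma}\label{liou}
Let $p$ be a non-constant function on $\R{n}$ with $\Delta^mp=0$ and $\int_{B_R}p^+dx=o(R^{n+1})$ as $R\to\infty$. Then $p$ is a polynomial of degree $2j$ with $1\leq j\leq m-1$, its leading homogeneous part $q$ is non-positive, and $\Delta^jp$ is a negative constant.
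\end{lemma}

\begin{proof}
Let a bar denote the average over rotations, an operation which commutes with $\Delta$. Entire radial harmonic functions are constant, and $\Delta|x|^{2i}=2i(2i+n-2)|x|^{2i-2}$. By induction on $m$, it follows that $\bar p$ is a polynomial in $|x|^2$. Hence
$$\int_{B_R}|p|\,dx=2\int_{B_R}p^+dx-\int_{B_R}\bar p\,dx$$
grows at most polynomially, and $p$ is a tempered distribution. Since $\Delta^mp=0$, its Fourier transform is supported at the origin. So $p$ is a polynomial, of some degree $k\geq1$, and
$$\int_{B_1}q^+dx=\lim_{R\to\infty}R^{-n-k}\int_{B_R}p^+dx=0.$$
Thus $q\leq0$. As $q\not\equiv0$, the degree $k=2j$ is even and $\bar q=-c|x|^{2j}$ with $c>0$. The function $\Delta^jp=\Delta^jq$ is constant, hence equal to its average $\Delta^j\bar q<0$. In particular $j<m$.
\end{proof}

\begin{lemma}\label{pol}
The function $p=u-v$ satisfies the hypotheses of Lemma \ref{liou}.
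\end{lemma}

\begin{proof}
By \eqref{three} and the mean value inequality, $\int_{B_R}v\,dx\geq0$. So the mean of $p$ over $B_R$ is at most that of $u$, which tends to $-\infty$, and $p$ is not constant. Moreover
$$\int_{B_R}p^+dx\leq\int_{B_R}(u^++v^-)\,dx\leq\int_{B_R}(e^{nu}+v^+)\,dx=O(R^n\log R).\qedhere$$
\end{proof}

From now on $j$ and $q$ are as in Lemma \ref{liou}, and $a:=\Delta^jp<0$.

\begin{lemma}\label{upper}
We have $u(x)-(j-1)\log|x|\to-\infty$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $|x|\geq1$ and $r:=|x|^{1-j}\leq1$. On $B_1(x)$ we have $\Delta u\geq\Delta p\geq-Cr^{-2}$, so $y\mapsto u(y)+Cr^{-2}|y-x|^2$ is subharmonic there. The mean value inequality on $B_r(x)$ and \eqref{jensen} give
$$u(x)\leq C+\frac1{|B_r|}\int_{B_r(x)}u\,dy\leq C+(j-1)\log|x|+\frac1n\log\int_{B_1(x)}e^{nu}dy.$$
The last integral tends to $0$ by \eqref{area}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{clas}.} Lemmas \ref{liou} and \ref{pol} give the assertions about $p$.

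\smallskip
\noindent\emph{Step 1: proof of \eqref{vlog}.} Let $|x|\geq2$ and $\delta:=|x|^{-j}$. By Lemma \ref{upper}, $f\leq C|x|^{n(j-1)}$ on $B_\delta(x)$. By \eqref{kernel}, this ball contributes $O(|x|^{n(j-1)}\delta^n\log|x|)=o(1)$ to the integral \eqref{eqv}. For $y\notin B_\delta(x)$, \eqref{kernel} shows that the quotient
$$\frac{1}{\log|x|}\,\log\frac{|x-y|}{|y|}$$
is bounded in absolute value by $C\big(1+\log^+\frac1{|y|}\big)$. For fixed $y\neq0$ it tends to $1$ as $|x|\to\infty$. By dominated convergence, $v(x)/\log|x|\to\int_{\R{n}}f\,dy=2\alpha$.

\smallskip
\noindent\emph{Step 2: the set $Z$.} Put $Z:=\emptyset$ if $j=1$, and $Z:=\{\xi\in S^{n-1}:q(\xi)=0\}$ if $j\geq2$. At each $\xi\in Z$ the polynomial $q$ vanishes to finite order, so one of its derivatives $h=\partial^\beta q$, $0\leq|\beta|<2j$, has $h(\xi)=0$ and $\nabla h(\xi)\neq0$. By Euler's identity, $\nabla h(\xi)$ is tangent to the sphere. Thus $Z$ is covered by finitely many smooth hypersurfaces of $S^{n-1}$, and its dimension is at most $n-2$.

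For every compact $K\subset S^{n-1}\setminus Z$ we have
\begin{equation}\label{down}
\sup_{B_1(t\xi)}u\to-\infty\quad\textrm{as }t\to+\infty,\textrm{ uniformly for }\xi\in K.
\end{equation}
For $j=1$ this is Lemma \ref{upper}. For $j\geq 2$ it holds because $\max_Kq<0$ and, by \eqref{three}, $u\leq q(\xi)t^{2j}+Ct^{2j-1}$ on $B_1(t\xi)$ for $t\geq 1$. If $m=2$, then necessarily $j=1$. In that case $Z=\emptyset$ and $u\to-\infty$ at infinity, so $\sup_{\R{n}}u<+\infty$.

\smallskip
\noindent\emph{Step 3: proof of \eqref{deltav}.} For $1\leq k\leq n-1$,
$$|\nabla^kv(x)|\leq C\int_{\R{n}}\frac{f(y)}{|x-y|^k}\,dy\leq C\sup_{B_1(x)}f+C\int_{\R{n}}\min\{1,|x-y|^{-k}\}f(y)\,dy.$$
By \eqref{down} and dominated convergence, $\nabla^kv(t\xi)\to0$ uniformly for $\xi\in K$. Since $\Delta^ju=\Delta^jv+a$, this gives \eqref{deltav}.

\smallskip
\noindent\emph{Step 4: proof of \eqref{Rg}.} Fix $\xi\in S^{n-1}$ with $q(\xi)<0$, so that $\xi\notin Z$. By Step 3, as $t\to+\infty$,
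$$\xi\cdot\nabla u(t\xi)=2j\,q(\xi)\,t^{2j-1}+O(t^{2j-2}),\qquad\Delta u(t\xi)=O(t^{2j-2}).$$
Also $e^{-2u(t\xi)}\to+\infty$ by \eqref{down}. Therefore
$$R_{g_u}=-2(n-1)\,e^{-2u}\big(\Delta u+(m-1)|\nabla u|^2\big)$$
tends to $-\infty$ along the ray $t\xi$.\hfill$\square$

\section{The case $Q=0$}

\noindent\emph{Proof of Theorem \ref{zero}.} Lemmas \ref{pol} and \ref{upper} use nothing about $v$ beyond \eqref{three} and $\Delta^m(u-v)=0$. So they apply, for every $m\geq1$, with $v\equiv0$. Together with Lemma \ref{liou} they show that $u$ is a polynomial of degree $2j$ with $1\leq j\leq m-1$, that $\Delta^ju$ is a negative constant, and that $u(x)\leq C\log(2+|x|)$.

To remove the logarithm we use real algebraic geometry, as in \cite[Lemma 11]{mar1}. We do not simplify this step, and it plays no role in Theorems \ref{exist} and \ref{clas}. By a standard consequence of the Tarski--Seidenberg theorem \cite[Appendix A.2]{hor}, for any real polynomial $u$ the function $r\mapsto\max_{|x|=r}u(x)$ either vanishes for large $r$ or equals $Ar^s(1+o(1))$ as $r\to\infty$, with $A\neq0$ and $s\in\mathbb{Q}$. The logarithmic bound excludes that $A$ and $s$ are both positive. Hence $\sup_{\R{n}}u<+\infty$.

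Finally let $m=2$. Every quadratic polynomial $u$ is biharmonic. After a rotation, $\int_{\R{4}}e^{4u}dx$ is a product of four one-dimensional integrals. It is finite exactly when the quadratic part of $u$ is negative definite, that is, when $u\to-\infty$ at infinity.\hfill$\square$

\section{Open questions}

The first question in \cite{mar2} is whether all solutions with $Q<0$ are bounded from above when $m\geq3$. It is observed there that a solution with polynomial part
$$P(x)=-(1+x_1^2)|\widetilde x|^2,\qquad\widetilde x=(x_2,\ldots,x_n),$$
would be a counterexample. The existence theorems of \cite{HM,KW} do not provide one, since they require $P\to-\infty$ at infinity, and we have not found one elsewhere. The contraction of Section 2 does, after a change of weight.

\begin{prop}
For $m\geq3$ and $Q=-(2m-1)!$, problem \eqref{eq0}--\eqref{area} has a solution with $\sup_{\R{n}}u=+\infty$.
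\end{prop}

\begin{proof}
Take $P$ as above, so that $\Delta^mP=0$. Let $\rho(x):=\frac1n\log(e+|x|)$ and $F:=n\rho\,e^{n(P+\rho)}$. Then $n\rho\geq1$ and
$$F(y)\log(e+|y|)\leq C(1+y_1^2)(1+|\widetilde y|^2)e^{nP(y)}.$$
With the substitution $z=(1+y_1^2)^{1/2}\widetilde y$, the integral of the right-hand side is at most $C\int_{\R{}}(1+y_1^2)^{(3-n)/2}dy_1$, which is finite because $n\geq6$.

Let $\delta:=(e+|x|)^{-1}$. On $B_\delta(x)$ we have $F\leq C\delta^{-2}$, so this ball contributes at most $C\delta^{n-2}\log\frac1\delta\leq C$ to the integral in \eqref{M}. Outside it, $\big|\log|x-y|\big|\leq\log(e+|x|)+\log(e+|y|)$. Hence \eqref{M} holds for some $M$.

The proof of Proposition \ref{m2}, apart from the radial symmetry, now gives a solution $u$ such that $u-v-P$ is constant. Since $P$ vanishes on the $x_1$-axis, \eqref{vlog} shows that $u(t,0,\ldots,0)\to+\infty$ as $t\to+\infty$.
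\end{proof}

The third question in \cite{mar2} is whether the exceptional set $Z$ is needed at all. It is not needed in \eqref{vlog}, but we do not address the remaining part.

\begin{open}
For $m\geq3$, can the limits \eqref{deltav} fail in some direction $\xi\in Z$?
\end{open}

\end{document}
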